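\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathsf k}
\newcommand{\br}{\mathbf r}
\newcommand{\CN}{\mathcal N}
\newcommand{\CI}{\mathcal I}
\newcommand{\CO}{\mathcal O}
\newcommand{\Fl}{\mathcal F\ell}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\fin}{{\operatorname{fin}}}
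\newcommand{\St}{\operatorname{St}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Affine $S$-cells beyond generic elements]
{Lusztig's conjecture on affine $S$-cells\\ beyond generic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lusztig's conjecture comparing two definitions of affine $S$-cells, in the form stated by Finkelberg, Kazhdan and Varshavsky, holds for a reductive group if and only if all its simple factors are of type $A_n$, $B_2$ or $G_2$. For an arbitrary group, we prove it on a dense open subset of each minimal stratum.
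\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\begin{Emp}
{\bf Affine $S$-cells.}
In~\cite{Lu}, Lusztig attached a subset of the affine Weyl group to each conjugacy class of the finite Weyl group. He gave two constructions. One uses a general topologically nilpotent element in the intersection of two Iwahori subalgebras. The other uses the relative positions of the irreducible components of an affine Springer fiber $\Fl_\gm$. He conjectured that they agree, as their finite-dimensional prototypes do.

Finkelberg, Kazhdan and Varshavsky~\cite{FKV} proved this for $\gm$ outside a countable union of proper closed subsets of the relevant stratum. They reduced the statement for all $\gm$ to a flatness conjecture. The goal of this work is to settle the statement for all $\gm$. It turns out to be true in type $A$ and in rank two, and false in every other type.
\end{Emp}

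\begin{Emp} \label{E:fibers}
{\bf Affine Springer fibers.}
(a) Throughout, $G$ is a connected reductive group over an algebraically closed field $\fk$, with maximal torus $T$, root system $R$ and Weyl group $W_\fin$. As in~\cite{FKV}, the order of $W_\fin$ is invertible in $\fk$. Lie algebras are denoted by gothic letters, and $\chi\colon\g\to\fc$ is the Chevalley map. Put $\CO=\fk[\![t]\!]$ and $F=\fk(\!(t)\!)$, and let $\val$ be the valuation on $\ov F$. Ind-schemes are taken with their reduced structure, and points are $\fk$-points.

(b) Let $\Fl=G(F)/I$ be the affine flag variety and $W$ the extended affine Weyl group. For $g\in\Fl$, let $\CI_g$ be the corresponding Iwahori subalgebra and $\CI_g^+$ its pronilpotent radical. The relative position of $g,g'\in\Fl$ is denoted by $\pos(g,g')\in W$. For irreducible closed subvarieties $C,C'\subset\Fl$, we write $\pos(C,C')$ for the generic value of $\pos$ on $C\times C'$. It is also the largest value in the Bruhat order.

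(c) Let $\CN\subset\g(F)$ be the set of topologically nilpotent \emph{regular semisimple} elements. Two of them are $G(F)$-conjugate if and only if they have the same image under $\chi$. For $\gm\in\CN$ put
\[
\Fl_\gm=\{g\mid\gm\in\CI_g\}=\{g\mid\gm\in\CI_g^+\},\qquad \St_\gm=\Fl_\gm\times\Fl_\gm .
\]
By~\cite{KL}, $\Fl_\gm$ is an equidimensional scheme, locally of finite type. We set
\[
\sigma(\gm)=\{\pos(C,C')\mid C,C'\text{ are irreducible components of }\Fl_\gm\}\subset W.
\]
\end{Emp}

\begin{Emp} \label{E:strata}
{\bf Minimal strata} (see~\cite{GKM} and~\cite[0.5--0.7]{FKV}).
(a) Let $\mathsf h=|W_\fin|$, and fix a primitive $\mathsf h$-th root of unity $\zeta$. For $w\in W_\fin$, let $\ft_w^+$ be the space of series $z=\sum_{j>0}z_jt^{j/\mathsf h}$ with $z_j\in\ft$ and $w^{-1}z_j=\zeta^jz_j$. For a function $\br\colon R\to\mathbb Q_{>0}$, let $\ft_{w,\br}\subset\ft_w^+$ be the locus where $\val\al(z)=\br(\al)$ for all $\al\in R$. It is a finite \'etale cover of a locally closed subscheme $\fc_{w,\br}$ of the arc space of $\fc$.

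The preimages $\CN_{w,\br}=\chi^{-1}(\fc_{w,\br})$ form a partition of $\CN$, indexed by $W_\fin$-orbits $[w,\br]$. By~\cite{Be}, for $\gm\in\CN_{w,\br}$ we have
\begin{equation} \label{Eq:dim}
\dim\Fl_\gm=\dt_{w,\br}:=\tfrac12\Big(\sum_{\al\in R}\br(\al)-\dim\ft+\dim\ft^w\Big).
\end{equation}

(b) For each $w$, exactly one stratum $\ft_{w,\br}$ is open and dense in $\ft_w^+$. The corresponding class $[w,\br]$ is called \emph{minimal}.

(c) Given $x\in W$, choose $g,g'$ with $\pos(g,g')=x$. Exactly one stratum $\CN_{w,\br}$ meets $\CI_g^+\cap\CI^+_{g'}$ in a dense open subset, and we put $\pi(x)=[w,\br]$.
\end{Emp}

\begin{Emp} \label{E:conj}
{\bf Lusztig's conjecture.}
(a) The class $\pi(x)$ is always minimal~\cite[Theorem~3.8]{FKV}. By \emph{Lusztig's conjecture for $G$} we mean~\cite[Conjecture~2.3]{Lu} as formulated in~\cite[0.8(b)]{FKV}. It asserts that
\begin{equation} \label{Eq:conj}
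\sigma(\gm)=\pi^{-1}([w,\br])
\end{equation}
for every minimal class $[w,\br]$ and every $\gm\in\CN_{w,\br}$.

(b) We will use the following result~\cite[Theorem~4.9]{FKV}. \emph{Let $[w,\br]$ be minimal. For each $x\in W$ there is a dense open subset ${}^x\fc_{w,\br}\subset\fc_{w,\br}$ such that, if $\chi(\gm)\in{}^x\fc_{w,\br}$, then $x\in\sigma(\gm)$ is equivalent to $\pi(x)=[w,\br]$.}
\end{Emp}

Our main results are the following two theorems.

\begin{Thm} \label{T:main}
Lusztig's conjecture holds for $G$ if and only if every irreducible component of $R$ is of type $A_n$, $B_2$ or $G_2$.
\end{Thm}

So a genericity assumption is needed in general. The second theorem shows that one open condition, independent of $x$, is enough.

\begin{Thm} \label{T:open}
For every $G$ and every minimal class $[w,\br]$, there is a dense open subset $U\subset\fc_{w,\br}$ such that~\eqref{Eq:conj} holds whenever $\chi(\gm)\in U$. For $w=1$ one can take $U=\fc_{w,\br}$.
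\end{Thm}

\begin{Emp}
{\bf Examples and complements.}
(a) The basic counterexamples have $w=-1$, and $\gm$ is conjugate over $\ov F$ to $t^{1/2}s$ with $s\in\ft$ regular. We show that $\sigma(\gm)\not\subset\pi^{-1}([w,\br])$ if
\[
s_1+s_2+s_3=0\ \ (\Sp_6),\qquad s_1^2+s_2^2=s_3^2\ \ (\SO_7),\qquad s_1^2+s_2^2=s_3^2+s_4^2\ \ (\SO_8).
\]
For instance, \eqref{Eq:conj} fails for the elements of $\mathfrak{sp}_6(\mathbb C(\!(t)\!))$ with characteristic polynomial $(X^2-t)(X^2-4t)(X^2-9t)$.

(b) For some elements of $\mathfrak{so}_8(F)$, neither side of~\eqref{Eq:conj} contains the other (Proposition~\ref{P:both}).

(c) The flatness conjecture of~\cite{FKV} is false, even in type $A$ (Proposition~\ref{P:flat}).
\end{Emp}

\begin{Emp}
{\bf Relation to earlier work.}
Apart from~\cite{FKV}, the closest results concern particular fibers. Boixeda Alvarez~\cite{BA} described the components of $\Fl_{ts}$ for regular $s\in\ft$, and our treatment of $w=1$ is modeled on his description. Boixeda Alvarez, Ying and Yue~\cite{BYY} computed the relative positions of components for homogeneous elements of rectangular type in type $A$. Boixeda Alvarez and Hoang~\cite{BH} showed that on certain minimal strata, including all those of type $A$, a fundamental domain in $\Fl_\gm$ is independent of $\gm$ up to isomorphism. Lusztig~\cite{Lu2} recently studied relative positions for certain fibers of dimension one and two.

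The method of lines in Section~\ref{S:rank2} is classical; see~\cite[\S7]{KL}, where the one-dimensional fibers are described, and~\cite{Lu2}. Our counterexample for $\Sp_6$ lies in the family considered by Bernstein and Kazhdan in the appendix to~\cite{KL}. The use of Moy--Prasad orbits in Section~\ref{S:counter} is borrowed from~\cite{GKM2}.
\end{Emp}

\begin{Emp}
{\bf Our strategy.}
(a) By~\ref{E:conj}(b), the positive results amount to showing that $\sigma(\gm)$ does not change with $\gm$. Our main tool is the family of retractions of $\Fl$ onto affine flag varieties of Levi subgroups (compare~\cite[\S5]{KL} and~\cite{BV}). They show that the infinitely many conditions in~\ref{E:conj}(b) reduce to finitely many.

(b) In type $A$ we regard $\gm$-stable lattices as modules over $\fk[\![\gm]\!]$ rather than over $\fk[\![t]\!]$. The Cauchy--Binet formula then expresses the relative position of two components through their retractions, and these do not depend on $\gm$.

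(c) For the counterexamples we find two alcoves $a,a'$ and a special element $\gm$ such that one Moy--Prasad orbit of $(a,a')$ has full dimension in $\St_\gm$, although $\CI_a^+\cap\CI_{a'}^+$ contains elements with smaller root valuations than $\gm$.
\end{Emp}

\begin{Emp}
{\bf Plan of the paper.}
Sections~\ref{S:prelim} and~\ref{S:retr} contain the general tools, and Theorem~\ref{T:open} is proved in Section~\ref{S:open}. The ``if'' part of Theorem~\ref{T:main} occupies Sections~\ref{S:A} and~\ref{S:rank2}, and the ``only if'' part Section~\ref{S:counter}. The last section deals with the flatness conjecture.
\end{Emp}

\section{Preliminaries} \label{S:prelim}

\begin{Emp}
{\bf Notation.}
An affine root $\psi=\al+n$ is viewed as a function on the apartment of $T$. Its gradient is $\al$, and its root space is $t^n\g_\al$. We identify an alcove $a$ with the $T$-fixed point of the neutral component of $\Fl$ for which $\CI_a^+$ is topologically spanned by $t\ft(\CO)$ and the root spaces of the affine roots positive on $a$. A subset of $\Fl$ is \emph{bounded} if it lies in a finite union of Schubert varieties. ``Component'' means irreducible component unless stated otherwise.
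\end{Emp}

\begin{Lem} \label{L:red}
(a) Let $[w,\br]$ be minimal, and let $U\subset\fc_{w,\br}$ be a dense open subset. If $\sigma$ is constant on $\chi^{-1}(U)$, then~\eqref{Eq:conj} holds on $\chi^{-1}(U)$.

(b) The validity of~\eqref{Eq:conj} is unchanged if $G$ is replaced by the simply connected cover $G_{\rm sc}$ of its derived group. Lusztig's conjecture holds for $G$ if and only if it holds for every simple factor of $G_{\rm sc}$.
\end{Lem}

\begin{proof}
(a) The stratum $\ft_{w,\br}$ is open in a pro-affine space. Hence $U\cap{}^x\fc_{w,\br}$ has a $\fk$-point for each $x$, and we apply~\ref{E:conj}(b).

(b) The Lie algebra $\g$ is the sum of $\g_{\rm sc}$ and its center, and the central part of $\gm$ plays no role. Write $W=W_{\rm sc}\rtimes\Omega$, where $\Omega$ normalizes $I$. Then $\Fl=\bigsqcup_{\omega\in\Omega}\Fl_{\rm sc}\,\omega$ and $\CI^+_{g\omega}=\CI_g^+$. So each side of~\eqref{Eq:conj} equals $\Omega S\Omega$, where $S\subset W_{\rm sc}$ is the corresponding side for $G_{\rm sc}$. The set $S$ is stable under conjugation by $\Omega$, because the adjoint action of $G(F)$ preserves $\chi$. Therefore $\Omega S\Omega=S\Omega$, and this set determines $S$. Finally, for a product of groups both sides of~\eqref{Eq:conj} are products, and $\sigma(\gm)$ is never empty.
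\end{proof}

\section{Retractions to Levi subgroups} \label{S:retr}

\begin{Emp}
{\bf Notation.}
(a) Let $P=MN$ be a parabolic subgroup with $M\supset T$, and let $P^-=MN^-$ be the opposite one. The set $\Fl^M=\bigcup_{x\in W}M(F)xI/I$ is a finite disjoint union of copies of the affine flag variety of $M$. By the Iwasawa decomposition, the $N(F)$-orbit of any $g\in\Fl$ contains a unique point $\rho_P(g)\in\Fl^M$. If $P'\subset P$, then $\rho_{P'}=\rho_{P'}\circ\rho_P$.

(b) Let $\nu$ be a central cocharacter of $M$ which is positive on the roots of $N$. Then $\rho_P(g)=\lim_{c\to0}\nu(c)g$. In particular, each Schubert variety has a finite partition into locally closed subvarieties on which $\rho_P$ is a morphism.

(c) For $\gm\in\CN\cap\fm(F)$, put $\Fl_\gm^M=\Fl^M\cap\Fl_\gm$.
\end{Emp}

The next lemma is a variant of~\cite[\S5]{KL}.

\begin{Lem} \label{L:fibers}
Let $\gm\in\CN\cap\fm(F)$, and put $e=\val\det(\ad\gm\,|\,\fn(F))$.

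(a) We have $\rho_P(C)\subset C$ for every component $C$ of $\Fl_\gm$. All fibers of $\rho_P\colon\Fl_\gm\to\Fl_\gm^M$ are irreducible varieties of dimension $e$.

(b) We have $\dim\Fl_\gm=\dim\Fl^M_\gm+e$. There is a bijection $C\mapsto C^P$ from the components of $\Fl_\gm$ to those of $\Fl_\gm^M$ such that $\rho_P$ induces a dominant rational map from $C$ to $C^P$.
\end{Lem}

\begin{proof}
(a) The torus $\nu(\mathbb G_m)$ centralizes $\gm$, so it preserves $C$. This gives the first claim.

Fix $h\in\Fl_\gm^M$, and let $N_h$ be its stabilizer in $N(F)$. Let $N_j\subset N$ be the subgroup with $\nu$-weights $\geq j$. The image $\Lambda_j$ of $\CI_h\cap\fn_j(F)$ in $(\fn_j/\fn_{j+1})(F)$ is an $\ad\gm$-stable lattice. Put
\[
Y_j=\{n\in N(F)/N_j(F)N_h\mid\Ad_n^{-1}(\gm)\in\CI_h+\fn_j(F)\}.
\]
Then $Y_1$ is a point, and for large $j$ the variety $Y_j$ is the fiber over $h$. Multiplying $n$ by an element of $N_j(F)$ with class $u\in(\fn_j/\fn_{j+1})(F)$ changes $\Ad_n^{-1}(\gm)$ by $[\gm,u]$ modulo $\fn_{j+1}(F)$. Since $\ad\gm$ is invertible on $(\fn_j/\fn_{j+1})(F)$, the map $Y_{j+1}\to Y_j$ is a torsor under the vector group $(\ad\gm)^{-1}\Lambda_j/\Lambda_j$. The dimensions of these groups add up to $e$.

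(b) A component $D$ of $\Fl_\gm^M$ meets only finitely many components of $\Fl_\gm$. By (a), its preimage in $\Fl_\gm$ is a constructible subset of their union, of dimension $\dim D+e$. As the fibers are irreducible, the closure of this preimage has exactly one component of that dimension, and this component dominates $D$. It remains to use that $\Fl_\gm$ and $\Fl_\gm^M$ are equidimensional.
\end{proof}

\begin{Lem} \label{L:far}
Let $Z\subset\Fl$ be bounded. There is a constant $c$ such that, for every central cocharacter $\mu$ of $M$ with $\langle\al,\mu\rangle\geq c$ for all roots $\al$ of $N$, we have
\[
\pos(g,t^\mu g')=\pos\big(\rho_{P^-}(g),t^\mu\rho_P(g')\big)\qquad\text{for all }g,g'\in Z.
\]
\end{Lem}

\begin{proof}
We may assume that $Z$ is a finite union of Schubert varieties, so that it contains $h=\rho_{P^-}(g)$ and $h'=\rho_P(g')$. By the Iwasawa decomposition, $h=n^-g$ and $h'=ng'$, where $n^-$ and $n$ lie in bounded subsets of $N^-(F)$ and $N(F)$ depending only on $Z$. For large $c$, the elements $t^\mu nt^{-\mu}$ and $t^{-\mu}n^-t^\mu$ lie in a congruence subgroup acting trivially on $Z$. Then $t^\mu nt^{-\mu}$ takes the pair $(g,t^\mu g')$ to $(g,t^\mu h')$, and $n^-$ takes the latter to $(h,t^\mu h')$.
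\end{proof}

\begin{Cor} \label{C:finite}
Let $Z$ be a finite union of Schubert varieties. Among the locally closed subsets
\[
Z(x,\la)=\{(g,g')\in Z\times Z\mid\pos(g,t^\la g')=x\},\qquad x\in W,\ \la\in X_*(T),
\]
only finitely many are distinct.
\end{Cor}

\begin{proof}
Suppose that the sets $Z(x_i,\la_i)$, $i\geq1$, are pairwise distinct. After passing to a subsequence, all $\la_i$ are dominant for one Borel subgroup $B\supset T$, and for each simple root $\al$ the sequence $\langle\al,\la_i\rangle$ is either constant or tends to infinity. Let $P=MN\supset B$ be the parabolic subgroup for which the simple roots of $M$ are those of the first kind. Then $\mu_i=\la_i-\la_1$ is central in $M$.

Apply Lemma~\ref{L:far} to $Z\cup t^{\la_1}Z$. Since $t^{\mu_i}$ commutes with $M(F)$, for each large $i$ the value $\pos(g,t^{\la_i}g')$ is determined by the $M(F)$-orbit of the pair $(\rho_{P^-}(g),\rho_P(t^{\la_1}g'))$. These pairs form a bounded subset of $\Fl^M\times\Fl^M$, so they lie in finitely many orbits. Thus almost all $Z(x_i,\la_i)$ are unions of parts of one finite partition of $Z\times Z$, a contradiction.
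\end{proof}

\section{Proof of Theorem~\ref{T:open}} \label{S:open}

By Lemma~\ref{L:red}, the theorem follows from the two propositions below.

\begin{Prop}
Let $[w,\br]$ be minimal. Then $\sigma$ is constant over a dense open subset of $\fc_{w,\br}$.
\end{Prop}

\begin{proof}
As in~\cite[4.1]{FKV}, we embed $\ft_{w,\br}$ in the Lie algebra of a maximal torus $T_w\subset G_F$. After conjugation, the group $\Lambda_w$ of cocharacters of $T_w$ defined over $F$ is contained in $X_*(T)$. It acts on each $\Fl_\gm$, $\gm\in\ft_{w,\br}$, through $\la\mapsto t^\la$.

By~\cite[Theorem~4.3.3]{BKV} (see~\cite[Lemma~4.2]{FKV}), the reduced family $\{(\gm,g)\mid\gm\in\ft_{w,\br},\,g\in\Fl_\gm\}$ is a scheme, and its quotient by $\Lambda_w$ is an algebraic space of finite presentation over $\ft_{w,\br}$. In particular, the family is covered by the $\Lambda_w$-translates of a quasi-compact open subset. The image of this subset in $\Fl$ lies in a finite union $Z$ of Schubert varieties. So for every $\gm\in\ft_{w,\br}$, each component of $\Fl_\gm$ has a $\Lambda_w$-translate inside $Z$. It follows that
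\[
x\in\sigma(\gm)\iff\dim\big(Z(x,\la)\cap\St_\gm\big)=2\dt_{w,\br}\ \text{ for some }\la\in\Lambda_w .
\]

Since $Z$ is bounded, the equations of $Z\cap\Fl_\gm$ involve only finitely many coefficients of $\gm$. Hence each function $\gm\mapsto\dim(Z(x,\la)\cap\St_\gm)$ comes from a constructible function on a finite-dimensional quotient of $\ft_w^+$, and is constant on a dense open subset. By Corollary~\ref{C:finite} there are only finitely many such functions. So $\sigma$ is constant on a dense open subset of $\ft_{w,\br}$, and we take its image in $\fc_{w,\br}$.
\end{proof}

\begin{Prop} \label{P:split}
Let $G$ be semisimple and simply connected. Then $\sigma$ is constant on the minimal stratum with $w=1$.
\end{Prop}

\begin{proof}
We may assume that $\gm\in t\ft(\CO)$ and $\val\al(\gm)=1$ for all $\al\in R$. Then $\Fl_\gm^T$ is the set of all alcoves. Call a point $p$ of the apartment \emph{special} if all roots take integer values at $p$. For such $p$, let $G_p$ be its parahoric subgroup and $W_p\subset W$ its stabilizer, and put $N_p=N(F)\cap G_p$ for a Borel subgroup $TN$. Note that $\gm\in t\Lie G_p$.

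\emph{Step 1.} Fix a Borel subgroup $B=TN$. Let $C$ be a component of $\Fl_\gm$, let $a$ be the alcove $C^B$, and let $p$ be the special point such that $-1<\al-\al(p)<0$ on $a$ for all simple roots $\al$. We claim that
\begin{equation} \label{Eq:sandwich}
W_p\,a\subset C\subset\ov{G_p\,a}.
\end{equation}

The orbit $N_pa$ is an affine space with one coordinate for each affine root $\psi$ which is negative on $a$ and has $\psi(p)\geq0$. Its intersection with $\Fl_\gm$ is non-empty, and is given by one equation for each such $\psi$ with $\psi(p)\geq1$. Hence this intersection has dimension at least $|R|/2$. By Lemma~\ref{L:fibers}, it is dense in the fiber of $\rho_B\colon\Fl_\gm\to\Fl^T_\gm$ over $a$, whose closure is $C$. This proves the second inclusion.

Next let $\al$ be a simple root, and let $s\in W_p$ be the reflection in the wall $\al=\al(p)$. Let $P\supset B$ be the parabolic subgroup whose Levi subgroup $M$ has roots $\pm\al$, and let $B'$ be the other Borel subgroup between $T$ and $P$. The orbit $(M(F)\cap G_p)a$ is a projective line through $a$ and $sa$. It lies in $\Fl_\gm^M$, because $\fm(F)\cap t\Lie G_p\subset\CI_a$, and it is a component, because $\dim\Fl_\gm^M=1$. Its general point is sent to $a$ by $\rho_B$ and to $sa$ by $\rho_{B'}$. Therefore this line is $C^P$, and $sa=C^{B'}\in C$. The pair $(B',sa)$ gives the same special point $p$, so we can iterate. This proves~\eqref{Eq:sandwich}.

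\emph{Step 2.} Let $C'$ be another component, with data $(p',a')$. These data are determined by the alcoves $C^B$ and $C'^B$, so it suffices to express $\pos(C,C')$ through them.

Choose a new Borel subgroup $TN$ for which $p'-p$ is dominant. Replace $a$ and $a'$ by the alcoves in $W_pa$ and $W_{p'}a'$ for which $a-p$ is antidominant and $a'-p'$ is dominant. This does not affect~\eqref{Eq:sandwich}. Now $N_p^-$ fixes $a$, the group $N_p$ fixes $a'$, and $N^-_{p'}\subset N_p^-$. A general point of $G_pa\times G_{p'}a'$ has the form $(na,n'a')$ with $n\in N_p$, $n'\in N^-_{p'}$ and $n^{-1}n'$ in the big cell $N_p^-T(\CO)N_p$. Its relative position is therefore $\pos(a,a')$. By~\eqref{Eq:sandwich}, we get $\pos(C,C')=\pos(a,a')$.
\end{proof}

\section{Proof of the conjecture in type $A$} \label{S:A}

Let $G=\GL_n$, and let $[w,\br]$ be a minimal class, where $w$ has cycles of lengths $n_1,\dots,n_l$.

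\begin{Emp}
{\bf Notation.}
(a) Put $F_i=\fk(\!(t^{1/n_i})\!)$, and identify $F^n$ with $V=\bigoplus_iF_i$. Every element of $\CN_{w,\br}$ is conjugate to multiplication by some $\gm=(\gm_i)\in\prod_iF_i$. Minimality says that the difference of two eigenvalues coming from $F_i$ and $F_j$ has valuation $\min(1/n_i,1/n_j)$. So $\gm_i$ is a uniformizer of $F_i$ if $n_i>1$. Adding a scalar from $\fk t$ to $\gm$ changes neither $\Fl_\gm$ nor the stratum, so we assume that every $\gm_i$ is a uniformizer.

(b) Put $K=\fk(\!(X)\!)$ and $\CO_K=\fk[\![X]\!]$, with valuation $v$, and let $X$ act on $V$ by $\gm$. Then $V=K^l$, with basis $e_i=1\in F_i$. We have $te_i=\tau_ie_i$, where $\tau_i\in K$ and $v(\tau_i)=n_i$. If $i\neq j$ and $n_i=n_j$, then the leading coefficients of $\tau_i$ and $\tau_j$ differ, by minimality. Hence
\begin{equation} \label{Eq:tau}
v(\tau_i/\tau_j-1)=\min(0,n_i-n_j)\qquad\text{for }i\neq j.
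\end{equation}

(c) A point of $\Fl_\gm$ is a chain $(L_j)_{j\in\mathbb Z}$ of $\CO_K$-lattices in $V$ such that $L_{j+1}\subset L_j$ has codimension one and $L_{j+n}=tL_j$. For two lattices put
\[
d(L,L')=\dim_\fk L/(L\cap L'),\qquad [L:L']=d(L,L')-d(L',L).
\]
The relative position of two chains is determined by the numbers $d(L_i,L_j')$.

(d) Let $M=\prod_i\GL_{n_i}$ be the Levi subgroup preserving all $F_i$. The parabolic subgroups $P$ with Levi subgroup $M$ correspond to the orderings of the $F_i$, and $\rho_P$ replaces each lattice by its associated graded. The set $\Fl_\gm^M$ consists of the chains of direct sums of fractional ideals. It is discrete and does not depend on $\gm$.
\end{Emp}

\begin{Lem} \label{L:CB}
For any $\CO_K$-lattices $L,L'\subset V$, we have $d(L,L')\leq\max_{P,P'}d(\rho_PL,\rho_{P'}L')$.
\end{Lem}

\begin{proof}
Write $L=g\CO_K^l$ and $L'=h^{-1}\CO_K^l$. By the theory of elementary divisors, $d(L,L')=-v((hg)_{J',J})$ for some minor $(hg)_{J',J}$, possibly the empty one. By the Cauchy--Binet formula, there is a subset $S\subset\{1,\dots,l\}$ with $|S|=|J|$ such that
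\[
d(L,L')\leq-v(g_{S,J})-v(h_{J',S}).
\]
The $(S,J)$-submatrix of $g$ maps $\CO_K^J$ into the projection $\pr_SL\subset K^S$, so $-v(g_{S,J})\leq[\pr_SL:\CO_K^S]$. The $(J',S)$-submatrix of $h$ maps $L'\cap K^S$ into $\CO_K^{J'}$, so $-v(h_{J',S})\leq[\CO_K^S:L'\cap K^S]$. Thus $d(L,L')\leq[\pr_SL:L'\cap K^S]$.

Choose $P$ preserving the kernel of $\pr_S$, and $P'$ preserving $K^S$. Passing to the associated graded preserves indices, so
\[
[\pr_SL:L'\cap K^S]=[\rho_PL\cap K^S:\rho_{P'}L'\cap K^S]\leq d(\rho_PL,\rho_{P'}L').\qedhere
\]
\end{proof}

\begin{Lem} \label{L:vertices}
For any $P$ and $P'$, the permutation $C^P\mapsto C^{P'}$ of $\Fl_\gm^M$ does not depend on $\gm$.
\end{Lem}

\begin{proof}
We may assume that the two orderings differ by interchanging two neighbors, say $F_1$ and $F_2$. Let $Q$ be the parabolic subgroup generated by $P$ and $P'$, with Levi subgroup $M'$. Both retractions factor through $\rho_Q$. Moreover, $\Fl_\gm^{M'}$ is a disjoint union of copies of the affine Springer fiber of $(\gm_1,\gm_2)$, indexed by a set independent of $\gm$. By Lemma~\ref{L:fibers}(b) for $Q$, we are reduced to $l=2$. In this case we may assume that
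\[
\rho_PL=(L\cap F_1)\oplus\pr_2L,\qquad\rho_{P'}L=\pr_1L\oplus(L\cap F_2).
\]

Let $C^P$ be the chain of lattices $\langle X^{a_j}e_1,X^{b_j}e_2\rangle$. Put $m_j=a_j-b_j$ and $\theta=\tau_1/\tau_2$. The fiber of $\rho_P$ over $C^P$ consists of the chains
\[
L_j=\langle X^{a_j}e_1,\ X^{b_j}(e_2+u_je_1)\rangle,\qquad u_j\in K/X^{m_j}\CO_K,
\]
such that $u_{j+1}\equiv u_j$ modulo $X^{\min(m_j,m_{j+1})}$ and $u_{j+n}=\theta u_j$ for all $j$.

Fix $j$, and put $\mu_j=\min(m_j,\dots,m_{j+n})$. The conditions imply $v((\theta-1)u_j)\geq\mu_j$. Conversely, every $u\in K$ with $v((\theta-1)u)\geq\mu_j$ occurs as $u_j$. Indeed, choose $j\leq i<j+n$ with $\min(m_i,m_{i+1})=\mu_j$, and take $u_j=\dots=u_i=u$ and $u_{i+1}=\dots=u_{j+n}=\theta u$.

So for a general point of $C$ we have $\pr_1L_j=X^{c_j}\CO_Ke_1$, where $c_j=\min(a_j,\,b_j+\mu_j-v(\theta-1))$, and therefore $\rho_{P'}L_j=\langle X^{c_j}e_1,X^{a_j+b_j-c_j}e_2\rangle$. By~\eqref{Eq:tau}, the numbers $c_j$ do not depend on $\gm$.
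\end{proof}

\begin{Thm} \label{T:A}
Lusztig's conjecture holds for $\GL_n$.
\end{Thm}

\begin{proof}
Let $C,C'$ be components of $\Fl_\gm$, and let $(L_\bullet,L'_\bullet)$ be a general point of $C\times C'$. We claim that
\[
d(L_i,L_j')=\max_{P,P'}\,d\big((C^P)_i,(C'^{P'})_j\big).
\]
The inequality $\leq$ is Lemma~\ref{L:CB}. The opposite one holds because $d$ is lower semicontinuous, while $C^P\in C$ and $C'^{P'}\in C'$ by Lemma~\ref{L:fibers}(a).

Label the components by their retractions for one fixed parabolic subgroup. By Lemma~\ref{L:vertices}, the right-hand side depends only on the labels of $C$ and $C'$, and not on $\gm$. So $\sigma$ is constant on $\CN_{w,\br}$, and Lemma~\ref{L:red}(a) applies.
\end{proof}

\section{Proof of the conjecture in rank two} \label{S:rank2}

Let $G$ be simply connected of type $B_2$ or $G_2$, and let $\gm\in\CN$.

\begin{Emp}
{\bf Notation.}
(a) Let $\al_0,\al_1,\al_2$ be the simple affine roots, with $\al_1,\al_2\in R$ and $\al_2$ short. The numbers $d_{ij}=-\langle\al_j,\al_i^\vee\rangle$ are
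\begin{align*}
B_2&:\quad d_{20}=d_{21}=2,\quad d_{02}=d_{12}=1,\quad d_{01}=d_{10}=0;\\
G_2&:\quad d_{21}=3,\quad d_{12}=d_{01}=d_{10}=1,\quad d_{02}=d_{20}=0.
\end{align*}

(b) Consider the projection from $\Fl$ to the partial affine flag variety of type $\al_i$. By an \emph{$i$-line} we mean a fiber of this projection \emph{which is contained in $\Fl_\gm$}.

(c) Consecutive terms of a gallery are assumed to be distinct. Recall that if the type of a gallery is a reduced word for $x$, then its ends are in position $x$, and the gallery is determined by its ends and its type.
\end{Emp}

\begin{Lem} \label{L:lines}
(a) Every minimal gallery between two points of $\Fl_\gm$ runs along lines.

(b) Let $\ell$ be an $i$-line, and let $j\neq i$. The points of $\ell$ lying on a $j$-line are the zeros of a binary form $f_{\ell,j}$ of degree $d_{ij}$.

(c) Let an $i$-line $\ell$ meet a $j$-line $\ell'$ at $g$, and assume that $d_{ji}=1$. Then $f_{\ell',i}$ is identically zero if and only if $f_{\ell,j}$ vanishes to order at least two at $g$.
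\end{Lem}

\begin{proof}
Move a given point of $\Fl_\gm$ to the base point, and denote by $\gm_\psi$ the component of $\gm$ in the root space of $\psi$. The fiber of type $\al_i$ through this point lies in $\Fl_\gm$ if $\gm_{\al_i}=0$. Otherwise it contains no other point of $\Fl_\gm$.

A minimal gallery lies in an apartment, and an affine root positive on its ends is positive on all its terms. So the gallery lies in $\Fl_\gm$, which gives (a).

For (b), parameterize $\ell$ by the root subgroup $z\mapsto u_{-\al_i}(z)$. The $\al_j$-component of $\Ad^{-1}_{u_{-\al_i}(z)}(\gm)$ is $\sum_{m=0}^{d_{ij}}\kappa_m\gm_{\al_j+m\al_i}z^m$ with constants $\kappa_m\in\fk^\times$, and $f_{\ell,j}$ is the homogenization of this polynomial. In particular, both conditions in (c) say that $\gm_{\al_i+\al_j}=0$.
\end{proof}

\begin{Lem} \label{L:bij}
Let $\Fl_\gm$ and $\Fl_{\gm'}$ be projective varieties of the same dimension $\dt\in\{1,2\}$. Assume that there is a bijection between their sets of points which matches the $i$-lines for each $i$. Then $\sigma(\gm)=\sigma(\gm')$.
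\end{Lem}

\begin{proof}
By Lemma~\ref{L:lines}(a), the relative position of two points can be read off from a shortest path along lines. So the bijection preserves $\pos$.

Call a subset of $\Fl_\gm$ \emph{large} if it is infinite (for $\dt=1$), or if it has infinite intersection with infinitely many lines (for $\dt=2$). Every point lies on a line, and the union of all $i$-lines is closed. Hence every component is a union of $i$-lines for some $i$, and a constructible subset is large exactly when it has dimension $\dt$. Thus $x\in\sigma(\gm)$ if and only if the points $g$ for which $\{g'\in\Fl_\gm\mid\pos(g,g')=x\}$ is large form a large set. The bijection preserves this condition.
\end{proof}

\begin{Thm} \label{T:rank2}
Lusztig's conjecture holds in types $B_2$ and $G_2$.
\end{Thm}

\begin{proof}
We show that $\sigma$ is constant on each minimal stratum $\CN_{w,\br}$. The case $w=1$ is Proposition~\ref{P:split}.

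\emph{Step 1: reflections.} Let $w$ be a reflection, with eigenvectors $h_\pm\in\ft$ for the eigenvalues $\pm1$. Some root vanishes on $h_-$, so $\ft_{w,\br}$ consists of the elements $at^{1/2}h_-+bth_+$ with $a,b\in\CO^\times$. Such an element equals $(a^2/b)(t_1^{1/2}h_-+t_1h_+)$, where $t_1^{1/2}=(b/a)t^{1/2}$. Neither multiplication of $\gm$ by a unit nor the automorphism $t\mapsto t_1$ of $\CO$ changes $\sigma(\gm)$. So $\sigma$ is constant.

In the remaining cases $w$ is a rotation of order $m>1$, and $\br$ is the constant $1/m$. Since $w$ is elliptic, $\Fl_\gm$ is projective. By~\eqref{Eq:dim}, its dimension is $0$ or $1$, except for $G_2$ with $m=2$, where it is $2$. In dimension zero, $\Fl_\gm$ is a single point by Lemma~\ref{L:lines}(a). Otherwise, by Lemma~\ref{L:bij}, it suffices to show that the configuration of points and lines does not depend on $\gm$.

\emph{Step 2: dimension one.} Assume that $\dim\Fl_\gm>0$ and that no form $f_{\ell,j}$ is identically zero. This holds in dimension one, since a zero form produces a surface. Lines of all types exist, because forms of positive degree have zeros. Lines of types $i,j$ with $d_{ij}=0$ do not meet, and by Lemma~\ref{L:lines}(c) the forms on a $2$-line have simple zeros.

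Start from a $2$-line and use Lemma~\ref{L:lines}(a),(b). For $B_2$, we find that $\Fl_\gm$ is this line with two $0$-lines and two $1$-lines attached at four distinct points. For $G_2$, it is this line with three $1$-lines attached at distinct points, each of which has one $0$-line attached at a point off the $2$-line. There are no further intersections, because the galleries leading away from the $2$-line have reduced types. In particular, $\dim\Fl_\gm=1$, and the configuration is independent of $\gm$.

\emph{Step 3: dimension two.} Now $G$ is of type $G_2$. We record two facts.
\begin{itemize}
\item[(i)] Each $0$-line meets exactly one $1$-line, and each $1$-line meets exactly one $0$-line. Otherwise, after conjugation, $\gm_{\al_0}=\gm_{\al_1}=\gm_{\al_0+\al_1}=0$, and $\Fl_\gm$ contains the three-dimensional flag variety of type $A_2$.
\item[(ii)] On a $2$-line $\ell$, the cubic $f_{\ell,1}$ has no zero of order $\geq3$. Otherwise, after conjugation, $\gm$ modulo $t$ lies in $\g_{\al_1+3\al_2}\oplus\g_{2\al_1+3\al_2}$. It is then zero or conjugate to a long root vector, so its Springer fiber has dimension at least three.
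\end{itemize}

By Step 2, some form is identically zero. By (i) and (ii), it is either a form of degree zero or the form $f_{\ell,2}$ on a $1$-line. In both cases some point lies on a $0$-line and on a $2$-line; in the second case we use (i). So $\Fl_\gm$ contains a surface $S=\mathbb P^1\times\mathbb P^1$ ruled by $0$-lines and $2$-lines.

Let $H\subset S$ be the curve of points lying on a $1$-line. By (i), it is the graph of a morphism $\varphi$ from the line parameterizing the $0$-lines of $S$ to the line parameterizing its $2$-lines. The fibers of $\varphi$ are the divisors of the cubics $f_{\ell,1}$. By (ii) and the Hurwitz formula, $\varphi$ has exactly four ramification points, and they lie in distinct fibers. So, as a map of sets up to isomorphism, $\varphi$ does not depend on $\gm$.

Let $\ell$ be the $1$-line through $h\in H$. The only $0$-line meeting $\ell$ passes through $h$. If $\varphi$ is unramified at $h$, the same holds for $2$-lines by Lemma~\ref{L:lines}(c), and nothing else is attached to $\ell$.

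If $\varphi$ is ramified at $h$, then every $g\in\ell\smallsetminus\{h\}$ lies on a $2$-line $\ell_g$. This line meets no $0$-line, because none passes through $g$. By Lemma~\ref{L:lines}(c) and (ii), the cubic on $\ell_g$ has a double zero at $g$ and one simple zero $g_1$. The $1$-line through $g_1$ meets no $2$-line other than $\ell_g$. It meets exactly one $0$-line, at a point $g_2\neq g_1$. This $0$-line meets no other $1$-line, and it meets no $2$-line, because none passes through $g_2$.

By Lemma~\ref{L:lines}(a), we have now found all points and lines. The points outside $S$ are reached from $S$ by galleries of types $1$, $12$, $121$ and $1210$. These are reduced words for distinct elements of minimal length in their $\langle s_0,s_2\rangle$-cosets, so distinct galleries have distinct ends. Thus the configuration is determined by the map of sets $\varphi$, and does not depend on $\gm$.
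\end{proof}

\section{Counterexamples} \label{S:counter}

We first treat the groups $\SO_7$, $\SO_8$ and $\Sp_6$.

\begin{Emp} \label{E:data}
{\bf Notation.}
(a) Let $e_{\pm i}$ be weight vectors of weights $\pm\ve_i$ in the standard representation, with $(e_i,e_{-i})=1$ for $i>0$. For $\SO_7$ we put $\ve_4=0$ and $s_4=0$, and we omit the fourth coordinate of vectors. We fix a point $p$ of the apartment, vectors $\xi,\xi'$, a root $\beta$ and a hypersurface $D\subset\ft$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 &\SO_7,\ \SO_8&\Sp_6\\ \hline
p&(\frac12,\frac12,0,0)&(\frac14,\frac14,\frac14)\\
\xi&(2,-1,1,0)&(\frac32,-\frac12,-\frac32)\\
\xi'&(-1,2,-1,0)&(-\frac32,\frac32,\frac12)\\
\beta&\ve_1+\ve_2&\ve_2-\ve_3\\
D&s_1^2+s_2^2=s_3^2+s_4^2&s_1+s_2+s_3=0\\ \hline
\Psi&-\ve_1-\ve_3,\ -\ve_1\pm\ve_4,\ \ve_2-\ve_3&-2\ve_1,\ 2\ve_3,\ \ve_2+\ve_3\\
\Psi'&-\ve_2+\ve_3,\ -\ve_2\pm\ve_4,\ \ve_1+\ve_3&2\ve_1,\ -2\ve_2,\ -\ve_2-\ve_3
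\end{array}
\]
A root $\al$ is \emph{even} if $\al(p)\in\mathbb Z$, and \emph{odd} otherwise. The last two rows list the odd roots with $\al(\xi)\leq-2$ and with $\al(\xi')\leq-2$, respectively. The sets $\Psi$ and $\Psi'$ are disjoint, and each has $\operatorname{rk}G$ elements.

(b) The \emph{level} of an affine root $\psi$ is $\psi(p)\in\frac12\mathbb Z$. On $\xi$ and $\xi'$, all roots take integer values of absolute value at most $3$, and the even roots do not vanish. So $p+\frac3{10}\xi$ and $p+\frac3{10}\xi'$ lie in alcoves, which we call $a$ and $a'$.

An affine root of positive level is negative on $a$ if and only if it has level $\frac12$ and its gradient lies in $\Psi$. The same holds for $a'$ and $\Psi'$. Since $\beta(\xi)=\beta(\xi')=1$, the affine root of level zero with gradient $\beta$ is positive on both alcoves.

(c) Let $\g_{\rm odd}$ be the sum of the odd root spaces. For $Y=\sum_\al Y_\al\in\g_{\rm odd}$ and $E\in\g_\beta$, put $\wt Y=\sum_\al t^{1/2-\al(p)}Y_\al$ and $\wt E=t^{-\beta(p)}E$. These elements lie in $\g(F)$, and conjugation by $t^p\in T(\ov F)$ takes them to $t^{1/2}Y$ and $E$.

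If $Y$ is regular semisimple, then $\wt Y$ lies in the minimal stratum $\CN_{-1,1/2}$. In all three cases, \eqref{Eq:dim} gives $\dt_{-1,1/2}=\operatorname{rk}G$.
\end{Emp}

\begin{Lem} \label{L:matrix}
Let $s\in D$ be regular. There are $E\in\g_\beta$ and an element $Y\in\g_{\rm odd}$ conjugate to $s$ such that $Y_\al=0$ for $\al\in\Psi\cup\Psi'$, and $\det(X-Y-\epsilon E)$ is a non-constant function of $\epsilon$.
\end{Lem}

\begin{proof}
For $\Sp_6$, take the following block matrices in the basis $e_1,e_2,e_3,e_{-1},e_{-2},e_{-3}$:
\[
Y=\begin{pmatrix}0&J\\A&0\end{pmatrix},\quad
J=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\quad
A=\begin{pmatrix}0&1&c\\1&0&0\\c&0&b\end{pmatrix},\quad
E=\begin{pmatrix}E_{23}&0\\0&-E_{32}\end{pmatrix}.
\]
The roots occurring in $Y$ are $\pm(\ve_1+\ve_3)$, $2\ve_2$, $-\ve_1-\ve_2$ and $-2\ve_3$, and
\[
\det(X-Y-\epsilon E)=(X^3-cX)^2-b-\epsilon^2.
\]
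For $s\in D$ we have $\prod_i(X\mp s_i)=X^3-cX\mp s_1s_2s_3$ for some $c$. We take this $c$, and $b=(s_1s_2s_3)^2$.

In the orthogonal cases, let $V_0$ be the orthogonal complement of $e_{\pm1},e_{\pm2},e_{\pm3}$. Write $y\wedge y'\in\g$ for the operator $z\mapsto(y',z)y-(y,z)y'$. For $c\in\fk$ and $u,u'\in V_0$, put
\[
Y=e_{-1}\wedge e_3+e_{-2}\wedge e_{-3}+c\,e_2\wedge e_3+e_2\wedge u+e_1\wedge u',\qquad E=e_1\wedge e_2 .
\]
No root of $\Psi\cup\Psi'$ occurs in $Y$. The operator $Y+\epsilon E$ sends $z\in V_0$ to $(u',z)e_1+(u,z)e_2$, and
\begin{align*}
e_1&\mapsto-e_3,&e_3&\mapsto e_{-2},&e_{-2}&\mapsto\epsilon e_1-ce_3-u,\\
e_2&\mapsto-e_{-3},&e_{-3}&\mapsto e_{-1}+ce_2,&e_{-1}&\mapsto-\epsilon e_2-u'.
\end{align*}
The $3\times3$ diagonal blocks given by these two rows have characteristic polynomials $f+\epsilon$ and $f-\epsilon$, where $f=X^3+cX$. Taking the Schur complement, we get
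\[
\det(X-Y-\epsilon E)=(f^2-\epsilon^2)\det\nolimits_{V_0}\Big(X-\frac{(u',\cdot)\,u}{f+\epsilon}-\frac{(u,\cdot)\,u'}{f-\epsilon}\Big).
\]
With $m=(u,u')$ and $\Delta=m^2-(u,u)(u',u')$, this equals
\[
f\cdot(Xf-2m)-\epsilon^2X\ \ \text{for }\SO_7,\qquad(Xf)^2-2mXf+\Delta-\epsilon^2X^2\ \ \text{for }\SO_8 .
\]
Here $m$ can be arbitrary for $\SO_7$, and the pair $(m,\Delta)$ can be arbitrary for $\SO_8$.

For $s\in D$ take $c=-s_1^2-s_2^2$. The characteristic polynomial of $s$ is then $f\cdot(Xf+s_1^2s_2^2)$ for $\SO_7$, and $(Xf+s_1^2s_2^2)(Xf+s_3^2s_4^2)$ for $\SO_8$. So it equals that of $Y$ for suitable $u,u'$. For $\SO_8$ we adjust the sign of the Pfaffian by applying a reflection of $V_0$ to $u$ and $u'$.

In every case $\chi(Y)=\chi(s)$, so $Y$ is conjugate to $s$.
\end{proof}

\begin{Prop} \label{P:basic}
Let $Y$ be as in Lemma~\ref{L:matrix}, and put $\gm=\wt Y$ and $y=\pos(a,a')$.

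(a) There is a subvariety $O\subset\St_\gm$ of full dimension on which $\pos=y$.

(b) There is $\gm'\in\CI_a^+\cap\CI_{a'}^+$ such that $\ad\gm'$ has an eigenvalue of valuation less than $\frac12$.

Consequently, $y\in\sigma(\gm)$, but $\pi(y)\neq[-1,\frac12]$.
\end{Prop}

\begin{proof}
(a) By~\ref{E:data}(b), we have $\gm\in\CI_a^+\cap\CI_{a'}^+$. Let $G_{p,1/2}\supset G_{p,1}$ be the Moy--Prasad subgroups generated by $\ker(T(\CO)\to T)$ and the affine root subgroups of level at least $\frac12$ and at least $1$, respectively. The quotient $G_{p,1/2}/G_{p,1}$ is the vector group $\g_{\rm odd}$.

Let $O$ be the $G_{p,1/2}$-orbit of $(a,a')$. By~\ref{E:data}(b), the stabilizer of $(a,a')$ is the preimage of the sum of the odd root spaces $\g_\al$ with $\al\notin\Psi\cup\Psi'$. Hence $\dim O=|\Psi\cup\Psi'|=2\operatorname{rk}G=\dim\St_\gm$. For $g\in G_{p,1/2}$ we have
\[
\Ad_g^{-1}(\gm)\in\gm+\Lie G_{p,1}\subset\CI_a^+\cap\CI_{a'}^+ ,
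\]
so $O\subset\St_\gm$.

(b) The element $\gm'=\wt Y+\wt E$ lies in $\CI_a^+\cap\CI_{a'}^+$, and is conjugate over $\ov F$ to $t^{1/2}(Y+t^{-1/2}E)$. By Lemma~\ref{L:matrix}, the characteristic polynomial of $Y+t^{-1/2}E$ has a coefficient of negative valuation. So $\gm'$ has an eigenvalue of valuation less than $\frac12$ in the standard representation. As each $2\ve_i$ is a sum of roots, the same holds in the adjoint representation.

Finally, the condition that all eigenvalues of $\ad$ have valuation at least $\frac12$ is closed, and it holds on $\CN_{-1,1/2}$. By (b), this stratum is not dense in $\CI_a^+\cap\CI_{a'}^+$.
\end{proof}

Now we pass to larger groups.

\begin{Thm} \label{T:false}
Lusztig's conjecture fails for $G$ of type $B_n$ or $C_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ or $F_4$.
\end{Thm}

\begin{proof}
Choose a parabolic subgroup $P=MN$ such that $M$ is of type $C_3$ if $G$ is of type $C_n$, of type $B_3$ if $G$ is of type $B_n$ or $F_4$, and of type $D_4$ otherwise. Write $\fm=\fm'\oplus\mathfrak z$ and $\ft=\ft'\oplus\mathfrak z$, where $\mathfrak z$ is the center of $\fm$, and $\fm'$ is $\mathfrak{sp}_6$, $\mathfrak{so}_7$ or $\mathfrak{so}_8$. The longest element $w$ of the Weyl group of $M$ acts by $-1$ on $\ft'$ and trivially on $\mathfrak z$. So $\ft_w^+=t^{1/2}\ft'(\CO)\oplus t\mathfrak z(\CO)$. Let $[w,\br]$ be the minimal class; note that $\br\geq\frac12$.

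A root of $G$ which is non-zero on $\ft'$ does not vanish identically on $D\subset\ft'$. Indeed, in the orthogonal cases $D$ is an irreducible quadric, and in type $C_n$ the restriction of a root involves at most two coordinates. So we can choose $s\in D$ on which none of these roots vanishes, and $z\in\mathfrak z$ on which none of the other roots vanishes. Take $Y\in\fm'$ as in Lemma~\ref{L:matrix}, and put $\gm=\wt Y+tz$. This element is conjugate over $\ov F$ to $t^{1/2}s+tz$, so $\gm\in\CN_{w,\br}$.

Identify the affine flag variety of $M$ with the $M(F)$-orbit of the base point of $\Fl$. Its neutral connected component is that of the corresponding classical group. So Proposition~\ref{P:basic}(a) gives a subvariety $O\subset\Fl_\gm^M\times\Fl_\gm^M$ of full dimension, contained in the $M(F)$-orbit of $(a,a')$. By Lemma~\ref{L:fibers} and its proof, the set
\[
\wt O=\{(g,g')\in\St_\gm\mid(\rho_{P^-}(g),\rho_P(g'))\in O\}
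\]
is bounded, constructible and of full dimension in $\St_\gm$. By Lemma~\ref{L:far}, there is a central cocharacter $\mu$ of $M$ such that
\[
\pos(g,t^\mu g')=\pos(a,t^\mu a')=:x\qquad\text{for all }(g,g')\in\wt O.
\]
Since $t^\mu$ preserves $\Fl_\gm$, we get $x\in\sigma(\gm)$.

On the other hand, $t^\mu$ centralizes $\fm(F)$. So $\CI_a^+\cap\CI^+_{t^\mu a'}$ contains the element $\gm'$ of Proposition~\ref{P:basic}(b). As before, this implies $\pi(x)\neq[w,\br]$.
\end{proof}

By Lemma~\ref{L:red}(b), Theorem~\ref{T:main} follows from Theorems~\ref{T:A}, \ref{T:rank2} and~\ref{T:false}. The next result shows that the opposite inclusion in~\eqref{Eq:conj} can fail as well.

\begin{Prop} \label{P:both}
Let $G=\SO_8$, and let $\gm$ have characteristic polynomial $(X^4-A^2t^2)(X^4-B^2t^2)$, where $A,B\in\fk^\times$ and $A^2\neq B^2$. Then $\gm\in\CN_{-1,1/2}$, and neither side of~\eqref{Eq:conj} contains the other.
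\end{Prop}

\begin{proof}
The element $\gm$ is conjugate over $\ov F$ to $t^{1/2}s$, where $(s_1^2,s_2^2,s_3^2,s_4^2)=(A,-A,B,-B)$. As $s\in D$ is regular, Proposition~\ref{P:basic} applies. It remains to find $x\notin\sigma(\gm)$ with $\pi(x)=[-1,\frac12]$.

Let $a''$ be the alcove containing $p-\frac3{10}\xi$, and put $x=\pos(a,a'')$. An affine root positive on $a$ and $a''$ has positive level. So every element of $\CI_a^+\cap\CI^+_{a''}$ is conjugate to $t^{1/2}(Y+O(t^{1/2}))$, where $Y$ is an arbitrary element of the sum of the odd root spaces with $|\al(\xi)|\leq1$:
\[
Y=b\,e_{-1}\wedge e_3+b'e_1\wedge e_{-3}+c\,e_2\wedge e_3+c'e_{-2}\wedge e_{-3}+e_2\wedge u+e_{-2}\wedge u',\qquad u,u'\in V_0.
\]
Let $\nu_1,\nu_2$ be the eigenvalues of $(u',\cdot)u+(u,\cdot)u'$ on $V_0$; they can be arbitrary. Taking the Schur complement of the same two blocks as in Lemma~\ref{L:matrix}, we get
\[
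\det(X-Y)=\prod_{i=1}^2\big(X^4+(bb'+cc'+\nu_i)X^2+bb'\nu_i\big).
\]
For general $Y$ this polynomial has distinct roots, so $\pi(x)=[-1,\frac12]$.

Suppose that $x\in\sigma(\gm)$. Then $\CI_a^+\cap\CI^+_{a''}$ contains a conjugate of $\gm$, so $\det(X-Y)=(X^4-A^2)(X^4-B^2)$ for some $Y$. This polynomial has distinct roots, which forces $\nu_1\neq\nu_2$ and $bb'\neq0$. So the two factors above, viewed as quadratic polynomials in $X^2$, differ in both non-leading coefficients. But however $\{A,-A,B,-B\}$ is split into two pairs, the pairs have equal sums or equal products. This is a contradiction.
\end{proof}

\section{Flatness conjecture}

\begin{Emp}
{\bf The statement.}
For $x\in W$, put $\CI(x)^+=\CI_1^+\cap\CI_x^+$, and let $\CI(x)^+_{w,\br}$ be the preimage of $\fc_{w,\br}$ in $\CI(x)^+$. Conjecture~6.1 of~\cite{FKV} predicts that for every class $[w,\br]$, minimal or not, this preimage is either empty or faithfully flat over $\fc_{w,\br}$. By~\cite[Proposition~6.3]{FKV}, this would imply Lusztig's conjecture, so it fails for all groups in Theorem~\ref{T:false}. It can also fail when Lusztig's conjecture holds.
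\end{Emp}

\begin{Prop} \label{P:flat}
Let $G=\GL_4$, let $w$ be a $4$-cycle, and let $\br$ be the constant $\frac54$. For some $x\in W$, the scheme $\CI(x)^+_{w,\br}$ is non-empty and does not surject onto $\fc_{w,\br}$.
\end{Prop}

\begin{proof}
Let $I$ be upper triangular modulo $t$, and take $x=\operatorname{diag}(1,1,t^4,t^4)$. Then $\CI(x)^+$ consists of the elements of $\CI^+_1$ whose lower left $2\times2$ block is divisible by $t^5$. Modulo $t^5$, the characteristic polynomial of such an element is a product of two monic quadratic polynomials over $\CO$.

Both $X^4-t^5$ and $X^4+t^4X-t^5$ lie in $\fc_{w,\br}$. The first is the characteristic polynomial of $E_{12}+E_{23}+E_{34}+t^5E_{41}\in\CI(x)^+$. Let $f$ be any monic quartic congruent to the second modulo $t^5$. If $\val f(0)=5$, then all roots of $f$ have valuation $\frac54$, so $f$ is irreducible. If $\val f(0)\geq6$, then the Newton polygon shows that $f$ has three roots of valuation $\frac43$, so it has an irreducible cubic factor. In neither case is $f$ a product of two quadratic polynomials. Hence $X^4+t^4X-t^5$ is not in the image.
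\end{proof}

\begin{thebibliography}{GKM2}

\bibitem[B]{Be} R.~Bezrukavnikov, {\em The dimension of the fixed point set on affine flag manifolds}, Math.\ Res.\ Lett.\ {\bf 3} (1996), 185--189.

\bibitem[BV]{BV} R.~Bezrukavnikov, Y.~Varshavsky, {\em Semi-infinite orbits in affine flag varieties and homology of affine Springer fibers}, arXiv:2104.13213.

\bibitem[BA]{BA} P.~Boixeda Alvarez, {\em Fixed points and components of equivalued affine Springer fibers}, arXiv:1910.04780.

\bibitem[BH]{BH} P.~Boixeda Alvarez, D.~K.~Hoang, {\em Affine Springer fibers and Slodowy varieties}, arXiv:2611.15962.

\bibitem[BYY]{BYY} P.~Boixeda Alvarez, L.~Ying, G.~Yue, {\em Affine Springer fibers and the affine matrix ball construction for rectangular type nilpotents}, arXiv:2007.14501.

\bibitem[BKV]{BKV} A.~Bouthier, D.~Kazhdan, Y.~Varshavsky, {\em Perverse sheaves on infinite-dimensional stacks, and affine Springer theory}, arXiv:2003.01428 (numbering as cited in~\cite{FKV}).

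\bibitem[FKV]{FKV} M.~Finkelberg, D.~Kazhdan, Y.~Varshavsky, {\em Lusztig conjectures on $S$-cells in affine Weyl groups}, Israel J.\ Math., doi:10.1007/s11856-021-2270-6; arXiv:2006.00451.

\bibitem[GKM1]{GKM} M.~Goresky, R.~Kottwitz, R.~MacPherson, {\em Codimensions of root valuation strata}, Pure Appl.\ Math.\ Q.\ {\bf 5} (2009), 1253--1310.

\bibitem[GKM2]{GKM2} M.~Goresky, R.~Kottwitz, R.~MacPherson, {\em Purity of equivalued affine Springer fibers}, Represent.\ Theory {\bf 10} (2006), 130--146.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, {\em Fixed point varieties on affine flag manifolds}, with an appendix by J.~Bernstein and D.~Kazhdan, Israel J.\ Math.\ {\bf 62} (1988), 129--168.

\bibitem[Lu1]{Lu} G.~Lusztig, {\em Affine Weyl groups and conjugacy classes in Weyl groups}, Transform.\ Groups {\bf 1} (1996), 83--97.

\bibitem[Lu2]{Lu2} G.~Lusztig, {\em On two-dimensional affine Springer fibres}, arXiv:2611.18938.

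\end{thebibliography}
\end{document}
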